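\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Normality of spherical orbit closures]{Normality of spherical orbit closures in\\ simple projective spaces}
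\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the closure of a spherical orbit in the projective space of a simple module for a complex semisimple group $G$. For arbitrary $G$, assuming that the wonderful completion of the orbit is strict, we determine when $X$ is normal. There are nine types of obstruction, which can be read off the spherical system and the support of the highest weight. Without strictness, we show that normality depends only on the set of colors which defines $X$.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $G$ be a complex semisimple simply connected group and let $V$ be a simple $G$-module. A spherical orbit $G/H\subset\PP(V)$ has a wonderful completion $M$, which maps onto the closure $X=\overline{G/H}$ \cite{BL}. Using this map, Gandini \cite{Ga} described the orbits of $X$ and of its normalization $\wt X$. When $M$ is \emph{strict}, that is, when all its stabilizers are self-normalizing, he also determined when $\wt X\to X$ is bijective.

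Bijectivity is only a necessary condition for $X$ to be a spherical variety in the usual sense, namely to be normal. In this paper we decide normality under the same hypothesis as in \cite{Ga}. Our main result, Theorem \ref{main}, says that $X$ is normal unless $M$ has one of the nine types of localization listed in Table \ref{table}, in a prescribed position with respect to the support of the highest weight $\lambda$ of $V^*$.

Normality turns out to be much more restrictive than bijectivity. For strict $M$, the normalization is always bijective if $G$ is simply laced or if $M$ is symmetric \cite{Ga,Maf}. On the other hand, the symmetric spaces $\SO(4m+2)/\GL(2m+1)$ and $\mathsf E_6/\Spin(10)\GL(1)$ do give non-normal closures, and they account for all the failures of normality in the strict simply laced case.

For wonderful model varieties the answer is as follows. Simple roots are numbered as in Bourbaki.

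\begin{teo*}[see Thm.~\ref{main}]
If $M$ is a wonderful model variety, then $X$ is normal if and only if the following hold on each connected component of the Dynkin diagram.
\begin{itemize}
\item[i)] Type $\mathsf B_n$: $\al_n\in\Supp(\lambda)$.
\item[ii)] Type $\mathsf C_n$, $n\geq3$: if $\al_j\in\Supp(\lambda)$ with $j\geq2$ and $n-j$ even, then $\al_i\in\Supp(\lambda)$ for some $i\geq j-1$ with $n-i$ odd.
\item[iii)] Type $\mathsf F_4$: $\al_2\notin\Supp(\lambda)$ or $\al_3\in\Supp(\lambda)$.
\item[iv)] Type $\mathsf G_2$: $\al_1\in\Supp(\lambda)$.
\end{itemize}
\end{teo*}

For compactifications of adjoint groups, normality was characterized by Bravi, Gandini, Maffei and Ruzzi \cite{BGMR}; rows 3 and 4 of the table are theirs. Bravi, Gandini and Maffei \cite{BGM} proved normality for model varieties of types $\mathsf A$ and $\mathsf D$, and for symmetric varieties with restricted root system of type $\mathsf A$. Both papers rest on the surjectivity of the multiplication of sections, proved in \cite{Ka,CM,BGM} for groups, symmetric varieties and model varieties of simply connected groups. Surjectivity fails for the model variety of $\SO(9)$ \cite{BGM}, which is the first case of row 5.

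Our proof has two ingredients. The first is an inductive step, based on the method of Kumar and Mathieu for the PRV conjecture \cite{Ku,Mat}, which gives surjectivity on all the strict varieties where we need it. The second is a computation of some products of simple modules, by means of the poles of formal eigenfunctions of the Casimir operator. Here we imitate the theory of Harish-Chandra series \cite{HO}; the resulting product formula resembles Knop's Pieri formula for multiplicity free spaces \cite{Kn}.

Section 1 collects the results which we quote, and section 2 describes the strict spherical systems. Sections 3 and 4 contain the two ingredients above, and section 5 contains the criterion. In section 6 we turn to the non-strict case, where we obtain an intrinsic criterion but no classification.

\section{Preliminaries.}

Fix $T\subset B\subset G$, with simple roots $S$, fundamental weights $\om_\al$, half sum of positive roots $\rho$ and an invariant scalar product. Up to section 5, $M$ is a strict wonderful variety on which the center of $G$ acts trivially. We write $H$ for its generic stabilizer, $\Si$ for its spherical roots, $\De$ for its colors and $S^p$ for the simple roots which move no color. See \cite{BL,Ga} for these notions.

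Each $\al\in S\smallsetminus S^p$ moves one color $D_\al$, and we put $D_i=D_{\al_i}$. We identify $\mathrm{Pic}(M)=\Z\De\supset\Z\Si$ with a lattice of weights. Thus $D_\al=2\om_\al$ if $2\al\in\Si$, $D_\al=\om_\al+\om_{\al'}$ if $\al+\al'\in\Si$ with $\al\perp\al'$, and $D_\al=\om_\al$ otherwise.

Let $z[D]$ be the coefficient of $D$ in $z\in\C\De$. We write $E\preceq F$ if $F-E\in\N\De$, and $E\leq F$ if $F-E\in\N\Si$. An element $\ga\in\N\Si$ is a difference $\ga^+-\ga^-$ of elements of $\N\De$ with no color in common. Its \emph{height} $\hgt\ga$ is the sum of the coefficients of $\ga^+$. If $\ga\neq0$, then
\begin{equation}\label{norm}
0<(\ga,\ga)=(\ga^+,\ga)-(\ga^-,\ga)\leq(\ga^+,\ga).
\end{equation}

\begin{itemize}
\item[(P1)] \emph{Sections} \cite{Br}, \cite[\S1]{BGM}. For $F\in\N\De$, the canonical section $s^F$ generates a simple module $V_F$, whose dual contains an $H$-eigenvector $h_F$. Setting the equations of the boundary divisors equal to 1 gives a ring $R=\bigoplus_{F\in\N\De}V_F$. The sections of the line bundle $N$ form the subspace $\Gamma(N)=\bigoplus_{F\leq N}V_F$. For $F\leq D+E$, we have $V_F\subset V_DV_E$ if and only if some $G$-map $V_D^*\otimes V_E^*\to V_F^*$ is non-zero on $h_D\otimes h_E$.

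\item[(P2)] \emph{Localizations and quotients} \cite[Prop.~2.9]{CM}, \cite[\S1]{BGM}. For $\ga\in\N\Si$, keep only the spherical roots and the simple roots which occur in $\ga$. This defines a strict wonderful variety $M_\ga$. An inclusion $V_{E_1+\dots+E_k-\ga}\subset V_{E_1}\cdots V_{E_k}$ holds on $M$ if and only if it holds on $M_\ga$. We call $\ga$ \emph{full} if $M_\ga=M$. If the $E_i$ avoid a distinguished set of colors, then the product may be computed on the corresponding quotient.

\item[(P3)] \emph{Immersions}. For $\de\in\N\De$, let $X_\de$ be the image of $M$ in $\PP(V_\de^*)$. The closures considered in the introduction are the $X_\de$ with $\de$ \emph{faithful}, meaning that $M\to X_\de$ is birational. The support of a faithful divisor meets every non-empty distinguished set \cite{BL}. If $\de$ is ample, then $X_\de\simeq M$ \cite{Pe}. In general $X_\de$ is isomorphic to the image of $M$ in $\prod_{D\preceq\de}\PP(V_D^*)$, since distinct colors have disjoint supports \cite[Lemma~1]{BGMR}.

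\item[(P4)] \emph{Multiplication} \cite[\S2]{BGM}. A non-zero $\ga\in\N\Si$ is a \emph{covering difference} if no $\ga'$ with $0<\ga'<\ga$ satisfies $\ga'^+\preceq\ga^+$. A triple $(D,E,F)$ in $\N\De$, with $\ga=D+E-F\in\N\Si$, is \emph{low} if no $\ga'$ with $0<\ga'\leq\ga$ satisfies $\ga'^+\preceq D$ or $\ga'^+\preceq E$.

Call $M$ \emph{good} if its covering differences have height at most 2, and $V_F\subset V_DV_E$ for all low triples with $D,E\in\De$. In that case $\Gamma(D)\Gamma(E)=\Gamma(D+E)$ for all $D,E\in\N\De$. The model varieties of simply connected groups are good \cite{BGM}, and multiplication is surjective on symmetric varieties \cite{CM}.
\end{itemize}

\section{Strict spherical systems.}

The spherical roots of $M$ are of three kinds (see \cite{BCF}).
\begin{itemize}
\item[-] \emph{Edges} $\al_1+\dots+\al_r$, of type $\mathsf A_r$ with $r\geq2$. Here $\si^+=D_1+D_r$.
\item[-] \emph{Half-edges}, for which $\si^+$ is a color. They are the highest short roots $b_r$, $c_r$ of $\mathsf B_r$, $\mathsf C_r$ (with $c_2=b_2$), that of $\mathsf F_4$, and $\al_1+\al_2$ in $\mathsf G_2$.
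\item[-] \emph{Loops}, for which $\si^+=2D$ and $\langle\si^\vee,z\rangle=z[D]$. They are $2\al$, $\al+\al'$ with $\al\perp\al'$, $2\om_1$ in $\mathsf D_r$ ($r\geq3$), $\mathsf B_r$ or $\mathsf G_2$, and $2\om_3$ in $\mathsf B_3$.
\end{itemize}
They obey the following axioms. The set $S^p$ is orthogonal to $\Si$. It contains every simple root of the support of $\si$ which is orthogonal to $\si$, with two exceptions: the short root of $b_r$ is never in $S^p$, and the first root of $c_r$ need not be. If $2\al\in\Si$, then $\al^\vee$ is even and non-positive on the other spherical roots. If $\al+\al'$ is a loop, then $\al^\vee=\al'^\vee$ on $\Si$.

We call $M$ \emph{connected} if the supports of its spherical roots cover $S$ and $M$ is not a product. A \emph{block} is a maximal set of edges chained by overlapping supports. An \emph{end block} is a block, different from $\Si$ and overlapping no other spherical root, whose support is a chain $\al_1,\dots,\al_p$ in which only $\al_p$ has further neighbours.

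\begin{lem}\label{list}
A connected $M$ without end blocks is one of the following.
\begin{itemize}
\item[(a)] A symmetric variety, or a variety of rank one.
\item[(b)] The model variety of a simply connected simple group of type other than $\mathsf C$. Here $\Si$ consists of the sums of two adjacent simple roots.
\item[(c)] The model variety $\mathsf M_n$ of $\SO(2n+1)$, $n\geq3$, which has the additional root $2\al_n$. Here $H$ is the normalizer of $\GL(n)$.
\item[(d)] In $\mathsf D_n$, the two edges with $n-1$ nodes starting at $\al_1$; or, in $\mathsf D_4$, the three edges with three nodes.
\item[(e)] $\{b_4,\ \al_2+2\al_3+3\al_4\}$ in $\mathsf B_4$; $\{2\al_1,\ c_n\}$ in $\mathsf C_n$; or $\{\al_1+\al_1',\ c_m,\ c_n'\}$ in $\mathsf C_m\times\mathsf C_n$, with $c_1$ omitted. Up to the center, $H$ is respectively $\Spin(7)$, $N(\GL(1))\times\Sp(2n-2)$, and $\Sp(2m-2)\times\Sp(2)\times\Sp(2n-2)$.
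\item[(f)] In $\mathsf C_n$, the roots $\al_i+\al_{i+1}$ for $i<p$ and $\ep_p+\ep_{p+1}$, where $2\leq p<n$.
\item[(g1)] In $\mathsf C_n$, $n\geq4$: $\si=\al_1+\al_n=2D_1-D_2-2D_{n-1}$ and $\tau=\al_2+\dots+\al_{n-1}=D_2+D_{n-1}-D_1$.
\item[(g2)] In $\mathsf C_n$, $4\leq p<n$: $\si=\al_1+\al_p=2D_1-D_2-D_{p-1}-D_{p+1}$, $\tau=\al_2+\dots+\al_{p-1}=D_2+D_{p-1}-D_1$, and $c=\ep_p+\ep_{p+1}=D_{p+1}-D_{p-1}$.
\item[(g3)] In $\mathsf F_4$: $\si=\al_1+\al_4=2D_1-D_2-D_3$ and $\tau=\al_2+\al_3=D_2-D_1$.
\item[(h)] In $\mathsf F_4$: $b_3=D_1-D_4$ and $c_3=D_3-D_1$.
\end{itemize}
\end{lem}

\begin{proof}
By the condition on $S^p$, two overlapping edges either have two nodes each or have the same interior nodes. So a block is a single edge, the model system of a simply laced diagram, or one of the systems (d). For the same reason an edge overlaps a root of another kind in two situations only. Either the pair is that of $\SO(10)/\GL(5)$ or $\mathsf E_6/\Spin(10)\GL(1)$; or the edge has two nodes, and shares one of them with $b_2$ or shares the first node of $c_r$.

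Suppose that some block other than $\Si$ overlaps no other root. It is not an end block, so a simply laced arm of the diagram starts next to it. On such an arm, the axioms force a root adjacent to an edge to be another edge, or a loop $\al+\al'$ with both nodes adjacent to that edge. An arm without such loops is therefore covered by blocks, and the last one is an end block. If $\al,\al'$ are attached to the same node, then this node is trivalent, and we follow its third arm instead. We are left with a loop attached at the two ends of an edge. The condition $\al^\vee=\al'^\vee$ then allows only a symmetric variety of type AIII, (g1) or (g2).

Suppose next that there are edges, and that every block overlaps a root of another kind. A further root adjacent to a free end of a block would start a block of the previous sort. So $M$ is symmetric of type DIII or EIII, or it is in (b), (c) or (f).

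Suppose finally that there are no edges and that the rank is at least two. If the support of some root carries two colors, then this root is $b_r$ or $c_r$. The only roots which the axioms allow to meet or adjoin it are those displayed in (e), (g3) and (h), and these systems cannot be enlarged without edges. If each support carries one color, then roots with overlapping or adjacent supports pair negatively. Hence $\De$ is the only non-empty distinguished set, and the system is primitive. By the list of primitive systems in \cite[\S5]{BCF}, $M$ is then symmetric.
\end{proof}

Consider now an end block. Its edges $\tau_1,\dots,\tau_{l-1}$ and its colors $C_1,\dots,C_l$ are numbered starting from $\al_1$, so that $C_l=\om_p$. We have
\[
\tau_i=C_i+C_{i+1}-C_{i-1}-C_{i+2},
\]
where $C_0=0$ and where $K=C_{l+1}\in\N\De$ is supported on the colors of the outer neighbours of $\al_p$. Call $C_i$ \emph{active} if $i<l$ and $l-i$ is odd. For such $i$ put
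\[
\be_i=\tau_i+\tau_{i+2}+\dots+\tau_{l-1}=C_i+C_l-C_{i-1}-K.
\]
An element of $\N\Si$ is \emph{outer} if it involves no $\tau_i$.

\begin{lem}\label{block}
Let $\ga=\ga_o+\sum a_i\tau_i\in\N\Si$ with $\ga_o$ outer, and put $a_i=0$ for $i\leq0$.
\begin{itemize}
\item[i)] $\ga[C_1]+\dots+\ga[C_{l-1}]=a_1+a_{l-2}$.
\item[ii)] The sum of $\ga[C]$ over the active colors is $a_{l-1}$ if $l$ is even, and $a_{l-1}+a_1$ if $l$ is odd. For each $j\leq a_{l-1}$ there are active colors with $C_{i_1}+\dots+C_{i_j}\preceq\ga^+$ and $\be_{i_1}+\dots+\be_{i_j}\leq\ga$.
\item[iii)] If $\ga_o\neq0$ and $\ga_o^+\preceq K$, then $\be_i+\ga_o$ has positive part $C_i$, and it is the sum of the simple roots of a diagram of type $\mathsf B$.
\end{itemize}
\end{lem}

\begin{proof}
The sum in i) telescopes. Similarly, for $l-i$ odd,
\[
\ga[C_{i+2}]+\ga[C_{i+4}]+\dots+\ga[C_{l-1}]=a_{l-1}-a_i+a_{i+1}.
\]
This gives the first claim of ii). It also gives $a_i\geq a_{l-1}-t_i$, where $t_i$ counts with multiplicity the active colors of $\ga^+$ with index greater than $i$. Choose the $j$ active colors of $\ga^+$ with largest indices. Then $\tau_i$ occurs $\max(0,j-t_i)\leq a_i$ times in the sum of their $\be$'s.

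In iii), the support of $\ga_o$ contains a neighbour of $\al_p$, so $\ga'=\be_i+\ga_o$ has positive part $C_i$. The simple root $\al$ moving $C_i$ has coefficient 1 in $\ga'$. Thus \eqref{norm} gives $(\ga',\ga')\leq\frac12(\al,\al)$. As this component of the diagram is not $\mathsf G_2$, equality holds. So $\ga'$ is a short root, equal on its support to the fundamental weight of the long root $\al$. This happens only in type $\mathsf B$.
\end{proof}

\section{Multiplication of sections.}

We need the following fact. Let $Q^-$ be a parabolic subgroup, and let $Z\subset\PP(V_D^*)$ and $Z'\subset\PP(V_E^*)$ be $Q^-$-stable Schubert varieties. Then the map
\begin{equation}\label{kumar}
V_D\otimes V_E\longrightarrow\Ind_{Q^-}^G\big(H^0(Z,\mathcal O(1))\otimes H^0(Z',\mathcal O(1))\big)
\end{equation}
is surjective. Indeed, we may replace $Q^-$ by a Borel subgroup $B^-$. The convolution $G\times^{B^-}(Z\times Z')$ maps with connected fibers onto a $G$-orbit closure in a product of two flag varieties. Such a closure is normal, and the sections of a globally generated line bundle restrict onto it surjectively (\cite{Ku}, \cite[Ch.~2, 3]{BK}).

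\begin{lem}\label{step}
Suppose that $M$ has an end block and that its localizations of smaller rank are good. Then $M$ is good.
\end{lem}

\begin{proof}
By (P2) it is enough to consider a full $\ga$. Write it as in Lemma \ref{block}, and put $n=a_{l-1}$.

\emph{Covering differences.} Choose a covering difference $\ga''\leq\ga_o$ with $\ga''^+\preceq\ga_o^+\preceq\ga^++nK$. It has height at most 2. Let $j$ be least such that $\ga''^+\preceq\ga^++jK$; then $j\leq\min(2,n)$. For a color $C\preceq K$ and an outer spherical root $\si$, we have $\si[C]\leq-\si[C_l]$. For $\si=\al+\al'$ this uses the condition $\al^\vee=\al'^\vee$. Therefore $\ga''[C_l]\leq-j$.

Put $\ga'=\ga''+\be_{i_1}+\dots+\be_{i_j}$, with indices as in Lemma \ref{block} ii). Then $0<\ga'\leq\ga$, $\ga'^+\preceq\ga^+$ and $\hgt\ga'\leq(2-j)+j$. If $\ga$ is a covering difference, it follows that $\ga=\ga'$ has height at most 2.

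\emph{Low triples.} Let $(D,E,F)$ be low, with $D,E\in\De$ and $\ga=D+E-F$. Then $\ga^+=D+E$ and $\ga^-=F$. If $l$ were odd, then $D,E$ would be active and $n=1$. This would give $\ga_o^+\preceq K$, and Lemma \ref{block} ii), iii) would contradict lowness. So $l$ is even.

By Lemma \ref{block} i), $F$ contains none of $C_1,\dots,C_{l-1}$. Hence exactly $n$ of the colors $D,E$ are active. Put $\be_D=\be_i$ and $D'=C_{i-1}+K$ if $D=C_i$ is active, and put $\be_D=0$ and $D'=D$ otherwise. Define $\be_E$ and $E'$ likewise. By Lemma \ref{block} ii), $\ga-\be_D-\be_E$ lies in $\N\Si$ and does not involve $\tau_{l-1}$.

If $D=C_i$ is active, then
\begin{equation}\label{star}
\text{no non-zero }\ga'\in\N(\Si\smallsetminus\{\tau_{l-1}\})\text{ satisfies }\ga'^+\preceq D'.
\end{equation}
Indeed, the part of $\ga'$ in the block vanishes, since fundamental weights of type $\mathsf A$ are minuscule. If $\ga'$ is outer and non-zero, then by Lemma \ref{block} iii) $\be_i+\ga'$ is a sum of distinct spherical roots with positive part $D$. This contradicts lowness.

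So $(D',E',F+nC_l)$ is a low triple whose difference is not full, and
\begin{equation}\label{levi}
V_{F+nC_l}\subset V_{D'}V_{E'}.
\end{equation}

By Lemma \ref{block} ii) and \eqref{norm}, no non-zero element of $\N\Si$ has positive part in $\N C_l$. So all the modules $\Gamma(kC_l)$ are simple, and $C_l$ defines a fibration $M\to G/Q^-$. Here $Q=LU$ is the maximal parabolic subgroup of $\al_p$. Let $Y$ be the fiber over $Q^-$, so that $M\smallsetminus C_l\simeq U\times Y$.

An $L$-highest section on $Y$ extends to a $B$-semiinvariant section on $M\smallsetminus C_l$. Therefore the $Q^-$-module $\mathcal A=V_D|_Y$ is multiplicity free over $L$, and its highest weights have the form $D-\ga'$ with $\ga'\in\N\Si$ and $\ga'^+\preceq D+kC_l$ for some $k$. If $\ga'$ does not involve $\tau_{l-1}$, then it does not involve $\al_p$, so the summand comes from $V_D^U$ and $\ga'=0$. Otherwise $D$ is active, and $\ga'=\be_D$ by Lemma \ref{block} ii) and \eqref{star}.

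If $D$ is active, the weight $D-\be_D$ does occur in $\mathcal A$. Indeed $s^{D'}/s^{C_l}$ defines a section of $D$ on $Y$ with this weight. This section is integral over the algebra generated by $\mathcal A$, so the center of $L$ cannot act on $\mathcal A$ by a single character.

Since $D-\be_D$ is an extremal weight of $V_D$, the dual $\mathcal A^*$ is a Demazure module. Thus $\mathcal A=H^0(Z,\mathcal O(1))$ for a Schubert variety $Z$, and the unipotent radical of $Q^-$ acts trivially on the summand $\mathcal A_0$ of highest weight $D-\be_D$. Define $\mathcal B_0\subset\mathcal B=V_E|_Y$ in the same way.

The difference in \eqref{levi} does not involve $\al_p$, so $s^{F+nC_l}\in V_{D'}^UV_{E'}^U$. Restricting to $Y$, we find a simple $L$-submodule $W\subset\mathcal A_0\otimes\mathcal B_0$ of highest weight $F$ on which multiplication is non-zero. This $W$ is a $Q^-$-submodule of $\mathcal A\otimes\mathcal B$, and $\Ind_{Q^-}^GW\simeq V_F$. By \eqref{kumar}, some copy of $V_F$ in $V_D\otimes V_E$ restricts onto $W$. Its product is non-zero on $Y$, hence $V_F\subset V_DV_E$.
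\end{proof}

\begin{prop}\label{good}
If $\mathsf M_3$ is not a localization of $M$, then $M$ is good.
\end{prop}

\begin{proof}
By induction on the rank and Lemma \ref{step}, we only need to consider a full $\ga$ in one of the cases of Lemma \ref{list}. Case (b) is in (P4), and (c) is excluded. We shall use the following remark. Suppose that $H$ is reductive, $V_D$ is self-dual and $2D\in\N\Si$. Then $h_D$ spans the whole eigenspace of a self-dual character of $H$, so it is not isotropic, and $V_0\subset V_D^2$.

(a) In rank one, a half-edge gives no non-trivial low triple, and the two non-symmetric loops are covered by the remark. For symmetric varieties only the bound on the height has to be checked. If all the roots are loops, then $\De$ is the set of fundamental weights of $\Si$, and the bound follows from \cite{St}. Otherwise $\Si$ is a chain $\si_1,\dots,\si_r$ in which only $\si_r$ is not a loop. For $i<r$ the positive part of $\si_i+\dots+\si_r$ is the color of $\si_i$. If $\si_r$ has two colors, they have equal coefficients in $\ga$. The bound follows.

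(d) In rank two, $\ga^+\succeq2D_1$, and $2D_1$ is the sum of the two roots. The only triple is $(D_1,D_1,0)$, which comes from a symmetric quotient. In rank three, $\sum_D\ga[D]\geq3$, and any sum of two colors is the positive part of a sum of at most two distinct roots.

(e) Let $D$ be the color of the loop. Then $\ga[D]$ is twice the coefficient of the loop, so $\ga$ is not a covering difference. The triples are $(D,D,0)$ and, for the second system, $(D,D,D_2)$. The first is covered by the remark. For the other one, $h_D\in\mathfrak{sp}(2n)$ is semisimple of rank two, so its square is not scalar.

In the remaining cases we find $\ga'\leq\ga$ of height one with $\ga'^+\preceq\ga^+$, which settles both conditions.

(f) The sum $\ga[D_2]+\dots+\ga[D_{p+1}]$ is the coefficient of the second spherical root. So $\ga[D_j]>0$ for some $j\geq2$, and we take $\ga'=\ep_{j-1}+\ep_j$.

(g) The sum $\ga[D_1]+\ga[D_2]$ is the coefficient of $\si$. If $\ga[D_1]>0$, take $\si+\tau$. Otherwise $\ga[D_2]>0$ and $\ga\geq2\tau$; take $\si+2\tau$, adding $c$ in case (g2).

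(h) Take $\ga'=c_3$.
\end{proof}

\section{The Casimir operator.}

Give each $V_F$ the Hermitian form, invariant under a compact form of $G$, for which $s^F$ has norm one. Put $\ph_F=\sum v_i\otimes\bar v_i\in R\otimes\bar R$, where $(v_i)$ is an orthonormal basis of $V_F$. Since $V_DV_E$ is multiplicity free, $\ph_D\ph_E$ is a combination with positive coefficients of exactly those $\ph_F$ for which $V_F\subset V_DV_E$. The coefficient of $\ph_{D+E}$ is 1. Hence the $\ph_F$ span a polynomial ring in the variables $x_D=\ph_D$, $D\in\De$, and $\ph_F=x^F+\text{lower terms}$.

The Casimir element, acting on the first factor, is a differential operator $\mathcal C$ of order at most two on this ring. So
\[
\mathcal Cx^z=\sum_{\ga\in\N\Si}q_\ga(z)\,x^{z-\ga},\qquad q_0(z)=(z,z+2\rho),\qquad\deg q_\ga\leq2.
\]
For $\ga\neq0$, the polynomial $q_\ga$ vanishes at 0, at the colors, and at every $z\in\N\De$ with $z-\ga\notin\N\De$. It does not involve a color $D$ orthogonal to the support of $\ga$, because every lower component of a product $V_DV_C$ involves a simple root moving $D$.

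For generic $z\in\C\De$, let $\ph_z=\sum k_\ga(z)x^{z-\ga}$ be the formal eigenfunction of $\mathcal C$ with $k_0=1$, and write $x^z=\sum\kappa_\ga(z)\ph_{z-\ga}$. These coefficients are the rational functions determined by
\begin{align}
\big(q_0(z)-q_0(z-\ga)\big)k_\ga(z)&=\sum_{0\leq\ga'<\ga}k_{\ga'}(z)\,q_{\ga-\ga'}(z-\ga'),\label{k}\\
\big(q_0(z-\ga)-q_0(z)\big)\kappa_\ga(z)&=\sum_{0<\ga'\leq\ga}q_{\ga'}(z)\,\kappa_{\ga-\ga'}(z-\ga').\label{kappa}
\end{align}
For $z\in\N\De$ the true coefficients satisfy the same equations. The hyperplanes $H_\ga=\{q_0(z)=q_0(z-\ga)\}$ are pairwise distinct, and $H_{n\si}$ has equation $\langle\si^\vee,z+\rho\rangle=n$.

For $\si\in\Si$, equation \eqref{kappa} shows that $q_\si(C+C')\neq0$ if and only if $V_{C+C'-\si}\subset V_CV_{C'}$. By surjectivity in rank one, $q_\si$ is a non-zero multiple of $z[C]z[C']$ if $\si$ is an edge with colors $C,C'$, and of $z[D](z[D]-1)$ if $\si$ is a loop with color $D$. In both cases $q_{j\si}=0$ for $j\geq2$, for reasons of degree. By \eqref{k}, the residue of $k_{n\si}$ along $H_{n\si}$ is then
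\[
r_n(z)=\frac{q_\si(z)\,q_\si(z-\si)\cdots q_\si(z-(n-1)\si)}{(\si,\si)^n\,n!\,(n-1)!}.
\]

Fix a color $C$ and write $x_C\ph_z=\sum_{\eta\leq C}c_\eta(z)\ph_{z+\eta}$. Each $c_\eta$ gives the true coefficient on a Zariski dense subset of $\N\De$. So $c_\eta=0$ unless $\eta$ is a weight of $V_C$, and the sum is finite.

\begin{lem}\label{reflect}
Let $\si$ be an edge or a loop. For all large $n$, on $H_{n\si}$ we have
\[
c_{s_\si\eta}(z-n\si)\,r_n(z)=c_\eta(z)\,r_{n+\langle\si^\vee,\eta\rangle}(z+\eta).
\]
\end{lem}

\begin{proof}
By \eqref{k}, $\ph_z$ has at most a simple pole along $H_{n\si}$. Its residue is an eigenfunction with leading term $r_n(z)x^{z-n\si}$, so it equals $r_n(z)\ph_{z-n\si}$. For large $n$, neither $c_\eta(z)$ nor $c_\eta(z-n\si)$ has a pole along $H_{n\si}$. Take residues in the definition of the $c_\eta$ and compare coefficients.
\end{proof}

In both applications below, the ratio of the two residues is a rational function of $z$ independent of $n$. So Lemma \ref{reflect} becomes an identity of rational functions.

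\begin{lem}\label{kostant}
Let $\be$ be a sum of distinct edges with two nodes, forming a connected subset of the Dynkin diagram of $\Si$, and suppose that the support of $\be$ is simply laced. Let $D$ be a color with $\langle\be^\vee,D\rangle=1$. If $E$ and $F=D+E-\be$ lie in $\N\De$, then $V_F\subset V_DV_E$.
\end{lem}

\begin{proof}
Localize at $\be$ and take $C=D$. For a root $\psi$ of $G$, put $e(\psi)=1$ if the sum of its coefficients on $S$ is odd, and $e(\psi)=-1$ otherwise. This sign is preserved by the reflections $s_\si$, $\si\in\Si$. With $B(t)=\Gamma(t)\Gamma(t+1)$, set
\[
\theta_{\psi,\eta}(z)=\left(\frac{B(\langle\psi^\vee,z+\rho\rangle)}{B(\langle\psi^\vee,z+\eta+\rho\rangle)}\right)^{e(\psi)},\qquad
\pi_\eta=\prod_{\psi>0,\ (\psi,\eta)<0}\theta_{\psi,\eta}.
\]
These are rational functions. For $\si=\al+\al'$, the formula for $r_n$ shows that the ratio $r_{n+\langle\si^\vee,\eta\rangle}(z+\eta)/r_n(z)$ is a non-zero constant times $(\theta_{\al,\eta}\theta_{\al',\eta}\theta_{\si,\eta})^{-1}$.

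The positive roots made negative by $s_\si$ are $\al,\al',\si$, and $B(-t)/B(-t-m)=B(t+m)/B(t)$ for $m\in\Z$. Hence the $\pi_\eta$ satisfy the same reflection identity as the $c_\eta$, up to constants. Since $c_D=\pi_D=1$ and $s_\be$ is a product of the $s_\si$, we conclude that $c_{D-\be}$ is a non-zero multiple of $\pi_{D-\be}$. As $E$ and $F$ are dominant, $\pi_{D-\be}(E)$ is finite and positive.

It remains to see that $c_{D-\be}(E)$ is the true coefficient. We have
\[
c_{D-\be}(z)=\sum_{0\leq\ga\leq\be}k_\ga(z)\,\kappa_{\be-\ga}(z+D-\ga).
\]
At $z=E$, the divisions required by \eqref{k} and \eqref{kappa} are by $2(E+\rho,\ga)-(\ga,\ga)$ and by $2(F+\rho,\ga)+(\ga,\ga)$, for $0<\ga\leq\be$. If $\ga$ is a sum of $m$ distinct edges, then $2(\rho,\ga)=4m$ and $(\ga,\ga)\leq2m$, roots having squared length 2. So these numbers are positive, and the recursions specialize.
\end{proof}

\begin{lem}\label{loop}
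Let $\si$ be a loop with color $D$, and let $\ga=\si+\tau$, where $\tau\in\N\Si$ has support orthogonal to $D$. Suppose that $\ga^+=D$, and that $\si,\ga$ are the only non-zero elements of $\N\Si$ below $\ga$ with positive part in $\N D$.
\begin{itemize}
\item[i)] The inclusion $V_{nD-\ga}\subset V_D^n$ holds either for all $n\geq2$ or for none.
\item[ii)] It holds in the cases {\rm(g1)} and {\rm(g3)}, and for $\mathsf G_2/\SO(4)$ with $\si=2\al_2$, $\tau=2\al_1$.
\end{itemize}
\end{lem}

\begin{proof}
i) At $z=uD$ the right hand side of \eqref{kappa} is $q_\ga(uD)+q_\si(uD)\kappa_\tau(uD-\si)$. The last factor does not depend on $u$, and both $q$'s vanish at $u=0,1$. So this expression equals $g\,u(u-1)$ for a constant $g$.

ii) In these cases $\tau\in\Si$, $\langle\si^\vee,\tau\rangle=-1$ and $\langle\tau^\vee,\si\rangle=-3$. Put
\[
k=\langle\si^\vee,\rho\rangle,\qquad t=\langle\si^\vee,z+\rho\rangle,\qquad y=z-t\si.
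\]
Take a color $C\preceq\tau^+$ and apply Lemma \ref{reflect} to $\eta=C-\tau$. Up to a non-zero constant,
\[
c_{C-\ga}(z)=c_{C-\tau}(y)\,f(t),\qquad f(t)=\frac{(t-k)(t+k-1)}{t(t-1)}.
\]
Along $H_\ga$, the function $c_{C-\ga}(z)$ has the same residue as $k_\ga(z)$, while $c_{C-\tau}(y)$ has the same residue as $k_\tau(y)$. Let $P(z)$ be the right hand side of \eqref{k}. It follows that on $H_\ga$ the function $P(z)$ is a non-zero multiple of $q_\tau(y)f(t)$.

Let $z_0=u_0D$ be the point where $\C D$ meets $H_\ga$. There $t=(1-\langle\tau^\vee,\rho\rangle)/3$, and up to non-zero constants in the last column we have:
\[
\begin{array}{c|c|c|c}
&k&t&q_\tau(y)\\\hline
\text{(g1)}&1&(3-n)/3&t^2\\
\text{(g3)}&1&-2/3&t^2\\
\mathsf G_2/\SO(4)&1/2&1/6&3t(3t-1)
\end{array}
\]
In (g3) we used that $q_\tau$ is a non-zero multiple of $z[D_2]z[D_3]$. To see this, localize to $\mathsf B_2$. The vector representation does not occur in its own tensor square, and the non-isotropic vector $h_{D_2}$ acts invertibly on spinors.

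Thus $P(z_0)\neq0$. On the other hand $k_\tau(z_0)=0$, and $k_\si(z)q_\tau(z-\si)=q_\si(z)\kappa_\tau(z-\si)$ on $H_\ga$. Therefore $P(z_0)=g\,u_0(u_0-1)$, and $g\neq0$.
\end{proof}

\section{Normality in the strict case.}

Fix $\de\in\N\De$. Let $I\subset\De$ be its support, and let $\lambda$ be $\de$ regarded as a weight. Put
\begin{align*}
\wt\Om&=\{\ga\in\N\Si:\ga^+\in\N I\},\\
\Om&=\{\ga\in\wt\Om:V_{n\de-\ga}\subset V_\de^n\text{ for some }n\}.
\end{align*}
By (P2), membership of $\ga$ in either set can be tested on $M_\ga$.

\begin{lem}\label{closure}
The set $\Om$ depends only on $I$. If $\de$ is faithful, then $X_\de$ is normal if and only if $\Om=\wt\Om$. Moreover, if $N_i\in\N I$, $\ga_i\in\Om$ and $V_{\sum N_i-\ga}\subset\prod V_{N_i-\ga_i}$, then $\ga\in\Om$.
\end{lem}

\begin{proof}
By (P3), $X=X_\de$ depends only on $I$, and each line bundle $N\in\N I$ descends to $X$. Let $X_0\subset X$ be the affine open set where $s^\de\neq0$. Then $\ga\in\Om$ if and only if the $B$-eigenfunction of weight $-\ga$ lies in $\C[X_0]$. If $N-\ga\in\N\De$, this means that $s^{N-\ga}$ descends to $X_0$. In that case all of $V_{N-\ga}$ descends to $X_0$, by the action of the Lie algebra, and hence to $GX_0=X$. So
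\[
H^0(X,N)=\bigoplus_{\ga\in\Om,\ N-\ga\in\N\De}V_{N-\ga}.
\]
All the claims follow, since $H^0(\wt X,n\de)=\Gamma(n\de)$ for faithful $\de$.
\end{proof}

Together with (P1), the lemma gives the following test.
\begin{itemize}
\item[(T)] Let $\ga\in\N\Si$ be equal to a color $D\in I$, and let $C\in I$. If some $G$-map $V_D^*\otimes V_C^*\to V_C^*$ is non-zero on $h_D\otimes h_C$, then $\ga\in\Om$.
\end{itemize}
This applies with $C=D$ if a cubic invariant is non-zero on $h_D$. An example is $\mathrm{tr}(h_D^3)$, when $h_D$ is a traceless semisimple matrix with two eigenvalues of different multiplicities.

\begin{lem}\label{minimal}
Let $\ga$ be a minimal element of $\wt\Om\smallsetminus\Om$.
\begin{itemize}
\item[i)] If $M_\ga$ is good, then $\hgt\ga=1$.
\item[ii)] Let $\si\in\Si\cap\wt\Om$ occur in $\ga$ with coefficient $m>0$. If $M_{\ga-m\si}$ is good, then $m=1$ and $(\ga-\si)^+\preceq\si^-$.
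\end{itemize}
\end{lem}

\begin{proof}
Write $\ga^+=\sum E_j$ with $E_j\in I$. In i), surjectivity gives $V_{\ga^-}\subset\prod V_{E_j-\ga_j}$, with $\ga_j\leq\ga$ of height at most one. If $\hgt\ga\geq2$, then all the $\ga_j$ lie in $\Om$, and so does $\ga$ by Lemma \ref{closure}.

In ii), apply surjectivity to the difference $\ga-m\si$. We get
\[
V_{\ga^-+m\si^+}\subset\prod_{i=1}^mV_{\si^--\ga_i'}\prod_jV_{E_j-\ga_j},\qquad\sum\ga_i'+\sum\ga_j\leq\ga-m\si.
\]
The elements $\ga_j$ and $\si+\ga_i'$ lie in $\wt\Om$ and are at most $\ga$. By Lemma \ref{closure}, one of the $\si+\ga_i'$ must equal $\ga$.
\end{proof}

Call $\ga\in\N\Si$ an \emph{obstruction} if it appears in Table \ref{table}. There $S'$ is the set of simple roots occurring in $\ga$, weights are restricted to $S'$, and $J=\Supp(\lambda)\cap S'$.

\begin{table}[ht]
\caption{The obstructions ($n,m\geq2$).}\label{table}
\small
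\begin{tabular}{|c|c|c|c|c|}
\hline
&$S'$&$M_\ga$&$\ga$&$J$\\\hline
1&$\mathsf B_n$&any&$\al_1+\dots+\al_n$&$\al_1\in J$, $\al_n\notin J$\\
2&$\mathsf G_2$&rank one&$\al_1+\al_2$&$\{\al_2\}$\\
3&$\mathsf B_n\times\mathsf B_n$&the group $\SO(2n+1)$&\multicolumn{2}{c|}{as in row 1, on both factors}\\
4&$\mathsf G_2\times\mathsf G_2$&the group $\mathsf G_2$&\multicolumn{2}{c|}{as in row 2, on both factors}\\
5&$\mathsf B_{2m}$&model of $\SO(4m+1)$&$2\om_2-\om_1$&$\{\al_2\}$\\
6&$\mathsf C_{2m}$&model of $\Sp(4m)$&$\om_2$&$\al_2\in J\subset\{\al_2,\al_4,\dots\}$\\
7&$\mathsf D_{2m+1}$&$\SO(4m+2)/\GL(2m+1)$&$\om_2$&$\{\al_2\}$\\
8&$\mathsf E_6$&$\mathsf E_6/\Spin(10)\GL(1)$&$\om_2$&$\{\al_2\}$\\
9&$\mathsf C_4$&$\Sp(8)/N(\Sp(4)\times\Sp(4))$&$\om_4$&$\{\al_4\}$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{necessary}
Every obstruction lies in $\wt\Om\smallsetminus\Om$.
\end{lem}

\begin{proof}
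Clearly an obstruction $\ga$ lies in $\wt\Om$. We may assume that it is full.

\emph{Rows 1--4} (compare \cite{BGMR}). Work in one simple factor. Let $\al$ be the last root of $J$ in the direction of the short simple root, and let $G''$ be the simple subgroup given by the roots beyond $\al$. The part of $V_\de^{\otimes N}$ of degree one in $\al$ is generated over $G''$ by highest weight vectors of weight $-\al$. The coefficient of $\al$ in $\ga$ is one, but $-\ga$ and $-\al$ restrict to different weights of $G''$. So $V_{N\de-\ga}$ does not occur in $V_\de^{\otimes N}$.

\emph{Row 5.} The coefficient of $\al_2$ in $\ga$ is three, and $N\de-\ga$ is trivial on the factor $\Spin(4m-3)$ of the Levi subgroup. Over this factor, the part of $V_\de^{\otimes N}$ of degree three in $\al_2$ is a quotient of a sum of copies of $(\C^{4m-3})^{\otimes3}$. It has no invariants, since $4m-3\geq5$.

\emph{Row 6} (compare \cite[\S5]{Ga}). The colors of odd index form a distinguished set, with quotient $\Sp(4m)/\Sp(2m)\times\Sp(2m)$. So $X_\de$ is an image of the symmetric variety given by the normalizer of this subgroup. In its spherical roots, and hence in every element of $\Om$, the coefficient of $\al_{2m}$ is even. In $\om_2$ this coefficient is one.

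\emph{Rows 7--9.} Here $\ga=D$ and $I=\{D\}$, and Lemma \ref{loop} i) applies. But $V_D$ does not occur in $S^2V_D$. In rows 7 and 8 it is the adjoint module of a group not of type $\mathsf A$. In row 9 the highest weights of its tensor square are $0,2\om_1,\dots,2\om_4$.
\end{proof}

\begin{teo}\label{main}
Let $\de$ be a faithful divisor on a strict wonderful variety $M$. Then $X_\de$ is normal if and only if $\N\Si$ contains no obstruction.
\end{teo}

\begin{proof}
The condition is necessary by Lemmas \ref{closure} and \ref{necessary}. Conversely, assume that there is no obstruction, and let $\ga$ be minimal in $\wt\Om\smallsetminus\Om$. We shall not use faithfulness, so we may assume that $\ga$ is full. Then $M$ is connected, since $\Om$ is closed under addition. In each case we reach a contradiction, usually by showing that $\ga\in\Om$. In types $\mathsf B$ and $\mathsf C$ we write $\ga=\sum x_i\ep_i$.

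\emph{Case 1: $\mathsf M_3$ is a localization of $M$.} By Lemma \ref{list}, removing end blocks successively from $M$ leaves $\mathsf M_n$ for some $n\geq3$. Number the nodes of this subsystem from 1 to $n$. The sum $\ga[D_2]+\dots+\ga[D_n]$ is the coefficient of $\al_2+\al_3$, so $D_j\in I$ for some $j\geq2$. Take the largest such $j$. If $j<n$, we get an obstruction: in row 1 if $n-j$ is odd, and in row 5 if $n-j$ is even. So $D_n\in I$.

By Proposition \ref{good}, Lemma \ref{minimal} ii) applies to $2\al_n$. Thus this root has coefficient one and $\ga^+\in\N D_n$. By Lemma \ref{block} i) there is no end block, so $M=\mathsf M_n$. Now $1\leq x_1\leq\dots\leq x_n$ and $x_n+x_{n-2}+\dots=2$. Hence $n\in\{3,4\}$ and $\ga=D_n$.

In both cases $V_{D_n}\simeq\Lambda^4\C^{2n+1}$, and $h_{D_n}$ is the square of the $\GL(n)$-invariant two-form. Up to a scalar, it acts on $\Lambda^2\C^{2n+1}$ with non-zero eigenvalues $n-1,1,-1$, of multiplicities $1$, $n^2-n$, $n^2-1$. The trace of its cube is $(n-1)^3-(n-1)\neq0$, and (T) applies.

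From now on $M$ and its localizations are good. By Lemma \ref{minimal} i), $\ga^+$ is a color $D\in I$.

\emph{Case 2: $M$ has an end block.} By Lemma \ref{block} i), $l=2$, $a_1=1$ and $D=C_1$. By part iii), $G$ has type $\mathsf B_n$ and $\ga=D=\om_1$. Row 1 being excluded, $D_n=\om_n$ lies in $I$. The invariant section of $D$ is integral over the algebra generated by $V_D$, so $h_D$ is not isotropic. Apply (T) to Clifford multiplication.

We are left with the systems of Lemma \ref{list}. In (d) and (e) every full element has height at least two.

\emph{Case 3: rank one.} Here $\ga$ is a half-edge. If $I=\De$, apply (P3). Otherwise, as rows 1 and 2 are excluded, $\ga=c_n$ with $n\geq3$ and $I=\{D_2\}$. Apply (P3) to the quotient by $D_1$.

\emph{Case 4: $M$ is symmetric of rank at least two.} The color $D$ does not belong to an edge, since the two colors of an edge have equal coefficients in $\ga$. Nor does it belong to a half-edge $\si$. Indeed, by Lemma \ref{minimal} ii) we would have $(\ga-\si)^+\preceq\si^-$, whereas $\si^-$ is a minuscule weight for $\Si\smallsetminus\{\si\}$.

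So $D$ belongs to a loop $\si$, which has coefficient one in $\ga$. By \eqref{norm}, $(\ga,\ga)\leq\frac12(\si,\si)$. Thus $\Si$ has type $\mathsf G_2$ or $\mathsf B_r$, $\si$ is the long root at its end, and $\ga$ is the sum of the spherical roots.

The two group cases are settled by \cite[Thm.~A]{BGMR}, which gives normality when $J$ contains the short simple roots. The case $\mathsf G_2/\SO(4)$ is settled by Lemma \ref{loop} ii). In the others $\Si$ has type $\mathsf B_r$ and $\ga=D$. Apart from row 9, two possibilities remain.
\begin{itemize}
\item[-] $G$ is classical and $H$ stabilizes a decomposition of the standard module into two summands of different dimensions. Then $h_D$ is a matrix with these summands as eigenspaces, and (T) applies.
\item[-] $M$ is one of the varieties in rows 7 and 8. Then $I$ contains a color $C$ of the edge, since otherwise the last loop with color in $I$ would give an obstruction. The vector $h_D$ spans the center of the Lie algebra of $H$. It acts non-trivially on $h_C$, because no multiple of $C$ lies in $\Z\Si$. Again (T) applies.
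\end{itemize}

\emph{Case 5: the systems {\rm(b)} of rank at least two.} In type $\mathsf A$ nothing has height one. In type $\mathsf B_n$ we have $x_1,x_2\geq1$, and height one forces $\ga=\ep_1+\dots+\ep_j$ with $j\geq2$. This contradicts the relation $x_n+x_{n-2}+\dots=0$.

In types $\mathsf D$ and $\mathsf E$, let $a_{ij}$ be the coefficient of $\al_i+\al_j$. Sum $\ga[D_\al]$ over the nodes at even distance from the trivalent node. The result is the sum of the $a_{ij}$ for which $\al_i$ or $\al_j$ is an end node at odd distance. Since it is at most one, the type is $\mathsf E_6$ or $\mathsf E_8$ and $a_{24}=1$. Moreover $\ga[D_\al]$ is non-negative at the even nodes and non-positive at the odd ones. Now
\begin{align*}
\ga[D_3]+\ga[D_5]&=a_{13}+a_{56}-2&&\text{in }\mathsf E_6,\\
\ga[D_3]+\ga[D_5]+\ga[D_7]&=a_{13}+a_{78}-2&&\text{in }\mathsf E_8,
\end{align*}
so all the terms on the left vanish. We also have $a_{34}\leq a_{13}$, and $a_{67}\leq a_{78}$ in $\mathsf E_8$. It follows that all $a_{ij}=1$, except that $a_{56}=2$ in $\mathsf E_8$.

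Thus $D=D_j$, with $j=4$ in $\mathsf E_6$ and $j=6$ in $\mathsf E_8$. The element $\ga_0=\al_{j-1}+2\al_j+\al_{j+1}$ has positive part $2D$, so it lies in $\Om$. Lemma \ref{kostant} applies to $\be=\ga-\ga_0$ and $E=2D-\ga_0$. By Lemma \ref{closure}, $\ga\in\Om$.

In type $\mathsf F_4$, write $\ga=a(\al_1+\al_2)+b(\al_2+\al_3)+c(\al_3+\al_4)$. Its coefficients on the colors are $a-b$, $a+b-c$, $c-2a$, $c-b$. This leaves three possibilities for $(a,b,c)$.
\begin{itemize}
\item[-] $(1,2,2)$. Here $D=D_2$, and Lemma \ref{minimal} ii) is violated.
\item[-] $(1,1,2)$. Here $\ga=D_4$; apply (P3) to the quotient by $\{D_1,D_2,D_3\}$.
\item[-] $(1,1,1)$. Here $D=D_2$, so $D_3\in I$ by row 1. For $\be=\al_3+\al_4$ we have $\ga-\be\in\Om$. Apply Lemma \ref{kostant} with the color $D_3$ and $E=(\ga-\be)^-$.
\end{itemize}

\emph{Case 6: the systems {\rm(f)}.} Since $\sum_C\ga[C]=x_1\geq1$, we have $\ga=D=\om_{2m}$ for some $m$. If $m>1$, then $\om_{2m}-\om_{2m-2}\in\Om$. Surjectivity on the model variety of type $\mathsf A_{2m-1}$ gives $V_{(m-1)\om_{2m}}\subset V_{\om_{2m-2}}^m$, and so $\ga\in\Om$.

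Let $m=1$. The quotient by the colors of odd index is $\Sp(2n)/\Sp(2a)\times\Sp(2n-2a)$, with $a=\lfloor(p+1)/2\rfloor$. So $h_D$ has two non-zero eigenvalues, and (T) applies unless $2a=n$. If $2a=n$, then $M$ is the variety of row 6, hence $D_j\in I$ for some odd $j$. For $j=1$, apply (T) to the action of $h_D$ on $\C^{2n}$. For $j\geq3$ we have $\ep_2+\ep_j\in\Om$. Apply Lemma \ref{kostant} to $\be=\ep_1-\ep_j$, the color $D_2$ and $E=D_2+D_j-\ep_2-\ep_j$.

\emph{Case 7: the systems {\rm(g)} and {\rm(h)}.} In (g), $\si$ and $c$ have coefficient one, and $\tau$ has coefficient one or two. In (h), $\ga=b_3+c_3$.

If $\tau$ has coefficient two, then $D=D_2$. In (g3) this violates Lemma \ref{minimal} ii). In (g1) and (g2) the other colors form a distinguished set, the quotient has the single root $\ga=c_n$, and (P3) applies.

If $\tau$ has coefficient one, then (g1) and (g3) are settled by Lemma \ref{loop} ii). In (g2) and (h), write $\ga=\ga_0+\nu$, with $\nu=c$ and $\nu=b_3$ respectively. Then $\ga_0=D-\nu^+\in\Om$. After localizing at $\nu$, the module $V_D$ becomes the standard symplectic module, respectively the spin module, and $h_{\nu^+}$ acts invertibly on it. So $V_{2D-\ga}\subset V_{\nu^+}V_D$, and $\ga\in\Om$ by Lemma \ref{closure}.
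\end{proof}

To obtain the theorem of the introduction, note that only rows 1, 2, 5 and 6 can occur in a model variety. In types $\mathsf C$ and $\mathsf F_4$ they give the stated conditions directly. In type $\mathsf G_2$, faithfulness forces $D_2\in I$. In type $\mathsf B_n$, it forces $I$ to meet $\{D_{n-1},D_{n-3},\dots\}$ for $\Spin(2n+1)$, and $\{D_2,\dots,D_n\}$ for $\SO(2n+1)$. In both cases there is an obstruction exactly when $D_n\notin I$.

\section{Normality in the non-strict case.}

Let now $M$ be any spherically closed wonderful variety. The variety $X_\de$, and even the bijectivity of its normalization, may then depend on the coefficients of $\de$ \cite[\S6]{Ga}. Normality does not.

Let $M\to\wt X\xrightarrow{p}X_\de$ be the Stein factorization, so that $p$ is the normalization when $\de$ is faithful. The variety $\wt X$ depends only on the support of $\de$. Let $Z$ be its closed orbit and let $y\in Z$ be the point fixed by $B$.

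\begin{prop}
The map $p$ is an isomorphism if and only if every vector of $T_y\wt X$ fixed by the unipotent radical $B^u$ lies in $T_yZ$. In particular, for faithful $\de$, the normality of $X_\de$ depends only on the support of $\de$. It fails whenever this support contains both colors of a simple spherical root.
\end{prop}

\begin{proof}
The map $p$ is finite, it embeds $Z$, and $p^{-1}(p(y))=\{y\}$. Since $X_\de$ has a single closed orbit, $p$ is an isomorphism if and only if $dp_y$ is injective. The kernel of $dp_y$ is $B^u$-stable and meets $T_yZ$ trivially. If it is non-zero, it therefore contains a fixed vector outside $T_yZ$.

Conversely, write $p(y)=[v]\in\PP(V)$. Since $V$ is simple, a $B^u$-fixed weight vector of $V/\C v$ is obtained from $v$ by a simple root operator. So it is tangent to the closed orbit. If $\xi\notin T_yZ$ is fixed, we thus have $dp_y(\xi)=dp_y(\xi')$ for some $\xi'\in T_yZ$, and $dp_y$ is not injective.

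For the last claim, give the two colors equal coefficients, without changing the support. The new divisor is either not faithful, or it has non-bijective normalization by \cite[\S6]{Ga}. In both cases $p$ is not an isomorphism.
\end{proof}

\end{document}
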